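# Dividing towers: the conjugacy problem and the limits of integer compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conjugacy problem for a group is to decide whether two words represent conjugate elements. The word problems of Baumslag's one-relator group and of Higman's group can be solved in polynomial time by calculating with enormous integers in compressed form. It has been open whether their conjugacy problems can be solved as efficiently. We prove that they cannot unless $\mathsf P=\mathsf{NP}$: both are $\mathsf{coNP}$-hard. The reason is that compressed integers are hard to divide. We show that divisibility in power circuits is $\mathsf{PSPACE}$-hard and, unconditionally, that no algorithm of elementary running time finds the last bit of an integer quotient.

*Mathematics Subject Classification:* 20F10, 20F65, 68Q17.

*Key words and phrases:* conjugacy problem, one-relator group, power circuit, divisibility, knapsack problem.

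## 1. Introduction

### 1.1. Power circuits and compressed integers

A *power circuit* is a finite sequence of *gates*. Each gate has a *list*, which is a signed sum of earlier gates, possibly empty and possibly with repetitions. If the list has value $z$, which must be non-negative, then the gate has value $2^z$. An integer is *represented* by a signed sum of gates, called its *terms*. For example, given the gates
$$\gamma_0=1,\quad \gamma_1=2^{\gamma_0},\quad \gamma_2=2^{\gamma_1+\gamma_0},\quad \gamma_3=2^{\gamma_2+\gamma_1},\quad \gamma_4=2^{\gamma_3-\gamma_0},\quad \gamma_5=2^{\gamma_4+\gamma_2},$$
the integer $\gamma_5-\gamma_4+\gamma_0$ has more than $10^{307}$ binary digits.

The *size* of a representation is the number of gates plus the total length of all lists and sums. (The original definition forbids repetitions. They can be removed at polynomial cost by duplicating gates.)

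Myasnikov, Ushakov & Won [15] introduced power circuits and showed how to add, subtract and compare the integers they represent in polynomial time. Diekert, Myasnikov & Weiß [5] raised the complexity of division as an open problem. We give two lower bounds. Throughout, hardness refers to deterministic polynomial-time many-one reductions.

**Theorem 1.** *It is $\mathsf{PSPACE}$-hard to decide, for positive integers $m$ and $x$ represented in a power circuit, whether $m$ divides $x$. This is so even when $m$ and $x$ have four terms each.*

For division with remainder we determine the complexity. Let $A_3$ be the tower function: $A_3(0)=1$ and $A_3(n+1)=2^{A_3(n)}$. A running time is *elementary* if it is bounded by a fixed iterate of $n\mapsto 2^n$.

**Theorem 2.** *Deciding, for positive integers $m$ and $x$ represented in a power circuit, whether $\lfloor x/m\rfloor$ is odd is complete for the class of languages decidable in time $A_3(n^{O(1)})$. In particular, it cannot be done in elementary time.*

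### 1.2. The conjugacy problem

Power circuits were invented for use in group theory. Baumslag's one-relator group [2], also called the Baumslag–Gersten group, is
$$G=\langle\, a,b \mid (b^{-1}ab)^{-1}\,a\,(b^{-1}ab)=a^2\,\rangle,$$
and Higman's group [9] is
$$H=\langle\, a_0,a_1,a_2,a_3 \mid a_{i+1}^{-1}a_ia_{i+1}=a_i^2,\ \ i\in\mathbb Z/4\,\rangle .$$
In both, a short word can equal a power of a generator whose exponent is a tower of twos. Storing such exponents in power circuits solves the word problem in polynomial time. This is due to Myasnikov, Ushakov & Won [16] for $G$, and to Diekert, Laun & Ushakov [4] for $H$. Mattes & Weiß [13] have since given a fast parallel algorithm for $G$.

Conjugacy has resisted this approach. Beese [3] showed that it is decidable in $G$, with a non-elementary time bound. Diekert, Myasnikov & Weiß [5] gave an algorithm that runs in polynomial time on all but an exponentially small proportion of inputs. They traced the remaining difficulty to divisibility in power circuits, and they expected the worst case to be non-elementary.

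More recently, Gillis [7] showed that the conjugator length function of $G$ is a tower of logarithmic height, and Gray & Levine [8] proved that its Diophantine problem is undecidable. Neither result excludes a polynomial-time algorithm for conjugacy. Indeed, the Dehn function of $G$ is just as large as its conjugator length function, yet the word problem is easy. We prove:

**Theorem 3.** *The conjugacy problems of $G$ and $H$ are $\mathsf{coNP}$-hard.*

So unless $\mathsf P=\mathsf{NP}$, there is a one-relator group whose word problem is solvable in polynomial time and whose conjugacy problem is not. Unless $\mathsf{NP}=\mathsf{coNP}$, conjugacy in $G$ does not even admit certificates that can be checked in polynomial time, however conjugators are compressed.

We do not prove the stronger expectation of [5] that conjugacy in $G$ is non-elementary.

### 1.3. The knapsack problem

We do obtain a non-elementary bound for a neighbouring problem. The *knapsack problem* of Myasnikov, Nikolaev & Ushakov [17] asks whether a group element is a product of non-negative powers of given elements, taken in a given order. Two such elements already make it infeasible.

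**Theorem 4.** *In neither $G$ nor $H$ is there an algorithm of elementary running time which, given words $w_1,w_2,w$, decides whether $w=w_1^{\,i}w_2^{\,j}$ for some integers $i,j\geq0$.*

### 1.4. The gap phenomenon

Dison, Einstein & Riley [6] calculate with integers named by strings of Ackermann functions. They avoid evaluating these integers because distinct values of such a function lie far apart. A discrepancy too small to span the gap must be zero.

Gaps play a similar role in our reductions. In compressed form a very large parameter costs almost nothing, so we can create gaps as wide as we please. For instance, every prime factor of $2^{eM}+1$ exceeds $e$ when $e$ is a power of two. If $e$ is larger than every resultant that can arise, then no accidental common factors are possible. Divisibility among integers then exactly reflects the vanishing of polynomials at roots of unity.

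### 1.5. Organization and strategy

We prove Theorem 1 in Section 2. A Boolean formula becomes a polynomial, and the gap phenomenon converts that polynomial to an integer. Using this integer as an exponent in a new polynomial expresses a quantifier. After one such round for each variable, we are left with a question about a greatest common divisor. A final exponentiation turns this into a single divisibility test.

We prove Theorem 2 in Section 3. We encode the outcome of a computation as the parity of one coefficient in a huge power of a sparse polynomial. That coefficient can be read off with one division.

In Section 4 we translate integers into words and divisibility into conjugacy. Words grow exponentially with the depth of the circuit, so Theorem 3 relies on a version of the first reduction that has bounded depth. We deduce Theorems 3 and 4 in Section 5.

### 1.6. Comparison with sparse polynomials and arithmetic terms

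The encoding of truth assignments by roots of unity is Plaisted's [18]. He proved hardness results for common roots of sparse polynomials and for divisibility questions involving long products. Such products have exponentially many terms when expanded, so they do not directly yield small power circuits. Lemmas 2.5 and 2.6 overcome this. Our treatment of quantifiers follows Ladner's proof [11] that modal logic is $\mathsf{PSPACE}$-hard. For $G$, the link between divisibility and conjugacy comes from [5].

Section 3 draws on the encoding of computations by parities of binomial coefficients, due to Jones & Matiyasevich [10]. It also reads coefficients as digits, as Allender et al. do in [1]. Nested divisions and exponentiations are known to generate all elementary functions (see Mazzanti [14]), and extracting a power by a division is a familiar device in that subject. The content of Theorem 2 is that a single division suffices for hardness.

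To our knowledge, no $\mathsf{NP}$- or $\mathsf{coNP}$-hardness was previously known for divisibility in power circuits, or for conjugacy in any one-relator group.

## 2. Divisibility of compressed integers

### 2.1. Preliminaries

A gate with an empty list has *depth* $0$. Any other gate has depth one more than the greatest depth in its list. The depth of a circuit is the greatest depth of its gates.

**Lemma 2.1.** *The following can be done in polynomial time.*

1. *Represent an integer given in binary by a circuit of depth at most $1$.*
2. *Given represented integers $y$ and $z$, represent $y\pm z$ and $yz$ without increasing the depth.*
3. *Given a represented integer $z\geq0$, represent $2^z$, increasing the depth by at most $1$.*

*Proof.* The number $2^i$ is a gate whose list consists of $i$ ones. Sums are added by concatenation and negated by changing signs. The product of two gates is a gate whose list is the concatenation of their lists, and sums are multiplied term by term. Part 3 requires one new gate. ∎

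Multiplication multiplies the numbers of terms, so the lemma only guarantees polynomial size after a bounded number of operations.

For $f\in\mathbb Z[X]$, let $\|f\|$ be the sum of the absolute values of its coefficients. Let $\Phi_d$ be the $d$-th cyclotomic polynomial. We say that $f$ *holds at* $d$ if $f$ vanishes at one, and hence every, primitive $d$-th root of unity. Equivalently, $\Phi_d$ divides $f$ in $\mathbb Z[X]$.

### 2.2. Examples and general strategy

**Example 2.2.** The divisors $d$ of $15$ encode the assignments to two variables: $y_1$ is true when $3\nmid d$, and $y_2$ is true when $5\nmid d$. Then $X^5-1$ holds at $d$ exactly when $y_1$ is true. Likewise $1+X^5+X^{10}$ holds exactly when $y_1$ is false.

A product holds at $d$ if and only if one of its factors does, so multiplication expresses disjunction. A gap argument provides conjunction.

**Lemma 2.3.** *Suppose $Z$ is an integer greater than $\|f_0\|,\ldots,\|f_{k-1}\|$. Then $\sum_i Z^if_i$ holds at $d$ if and only if every $f_i$ holds at $d$.*

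*Proof.* One direction is clear. For the other, suppose the sum vanishes at a primitive $d$-th root of unity $\zeta$, and that $i$ is least with $f_i(\zeta)\neq0$. Then
$$f_i(\zeta)/Z=-\sum_{j>i}Z^{j-i-1}f_j(\zeta)$$
is a non-zero algebraic integer. All its conjugates have modulus at most $\|f_i\|/Z<1$. So its norm is a non-zero integer of modulus less than $1$, which is impossible. ∎

We next wish to replace polynomials by their values at a power of two. This requires care.

**Example 2.4.** The polynomials $X-1$ and $X^2+X+1$ have no common root. But their values at $4$ are $3$ and $21$, which are not coprime.

The following lemma excludes such accidents. It places no restriction on the degree of $f$.

**Lemma 2.5 (The Transfer Lemma).** *Let $M$ be an odd positive integer and let $S\geq2$ be a power of two. Put*
$$e=S^M,\qquad u=2^{eM}+1,\qquad c_d=|\Phi_d(-2^e)|\quad\text{for } d\mid M .$$

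1. *We have $u=\prod_{d\mid M}c_d$. Each $c_d$ exceeds $1$, and every prime factor of $u$ exceeds $e$.*
2. *Suppose $\|f\|\leq S$ and $d\mid M$. If $f$ holds at $d$, then $c_d$ divides $f(4^e)$. Otherwise $c_d$ is coprime to $f(4^e)$.*
3. *The $c_d$ are pairwise coprime.*

*Proof.* (1) Evaluate $X^M-1=\prod_{d\mid M}\Phi_d(X)$ at $-2^e$ to get the factorization. Each complex linear factor of $\Phi_d$ has modulus at least $2^e-1\geq3$ there, so $c_d>1$.

Let $q$ be a prime factor of $u$. Then $q$ is odd and $(2^M)^e\equiv-1\pmod q$. As $e$ is a power of two, $2^M$ has order exactly $2e$ modulo $q$. So $q>2e$. (This is Euler's argument about Fermat numbers.)

(2) Let $\tilde f(X)=f(X^2)$, so that $\tilde f(-2^e)=f(4^e)$. As $d$ is odd, squaring permutes the primitive $d$-th roots of unity. So $\tilde f$ holds at $d$ if and only if $f$ does. In that case $\Phi_d$ divides $\tilde f$, and $c_d$ divides $f(4^e)$.

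Otherwise, consider the product $\rho=\prod_\zeta\tilde f(\zeta)$ over the primitive $d$-th roots of unity. It is a non-zero integer with $|\rho|\leq S^M=e$. Being the resultant of $\Phi_d$ and $\tilde f$, it lies in the ideal they generate in $\mathbb Z[X]$. So a prime dividing both $c_d$ and $f(4^e)$ would divide $\rho$, contrary to (1).

(3) If $d\neq d'$, we may assume $d\nmid d'$. Then $X^{d'}-1$ holds at $d'$ but not at $d$. By (2), its value at $4^e$ is a multiple of $c_{d'}$ and is coprime to $c_d$. ∎

The Transfer Lemma leads to questions about greatest common divisors. One more exponentiation converts these to plain divisibility.

**Lemma 2.6.** *For positive integers $u,v,w$, put*
$$m=(2^u-1)(2^v-1),\qquad x=(2^{uv}-1)(2^w-1). \tag{2.1}$$
*Then $m\mid x$ if and only if $\gcd(u,v)\mid w$.*

For example, take $w=1$. The pair $(u,v)=(2,3)$ gives $21\mid 63$, whereas $(2,4)$ gives $45\nmid255$.

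*Proof.* Let $g=\gcd(u,v)$. The numbers $2^u-1$ and $2^v-1$ have greatest common divisor $2^g-1$, and their least common multiple divides $2^{uv}-1$. So $g\mid w$ implies $m\mid x$.

Suppose $g\nmid w$. Choose a prime power $q^k$ dividing $g$ but not $w$. Put $y=2^{q^{k-1}}$, and let $p$ be a prime factor of the odd number $1+y+\cdots+y^{q-1}$. Then $y^q\equiv1\pmod p$. If $y\equiv1\pmod p$, then $p=q$, which is impossible because $y\equiv2\pmod q$ by Fermat's little theorem. So $2$ has order exactly $q^k$ modulo $p$. In particular $p\neq q$ and $p\nmid 2^w-1$.

Write $\nu_p$ for the $p$-adic valuation, and let $\varepsilon=\nu_p(2^{q^k}-1)\geq1$. Lifting the exponent gives $\nu_p(2^z-1)=\varepsilon+\nu_p(z)$ for every positive multiple $z$ of $q^k$. Hence
$$\nu_p(m)=2\varepsilon+\nu_p(uv)>\varepsilon+\nu_p(uv)=\nu_p(x),$$
and so $m\nmid x$. ∎

### 2.3. The reduction in detail

It is $\mathsf{PSPACE}$-complete [19] to decide the truth of a formula
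$$\Psi=Q_ny_n\cdots Q_1y_1\ \varphi,$$
where each $Q_j$ is $\exists$ or $\forall$, and $\varphi$ is a conjunction of $k_0$ clauses with three literals each. We assume $n,k_0\geq1$.

Let $p_1<\cdots<p_n$ be the first $n$ odd primes and let $P$ be their product. Let $Z$ be the least power of two exceeding $p_n^3$. The *conjunction* of a list of polynomials will mean the sum in Lemma 2.3, formed with this $Z$. Put
$$k=\max\{k_0,2n+1\},\qquad S=2^\sigma=Z^{k+1}.$$
The numbers $p_n$, $\sigma$ and $\log_2P$ are polynomially bounded in the length of $\Psi$.

Starting from $u_{-1}=1$, define for $j=0,\ldots,n$
$$M_j=Pu_{j-1},\qquad e_j=S^{M_j},\qquad u_j=2^{e_jM_j}+1,\qquad [f]_j=f(4^{e_j}).$$
Every $M_j$ is odd, so the Transfer Lemma gives a factorization $u_j=\prod_{d\mid M_j}c_{j,d}$. The prime factors of $u_j$ exceed $p_n$. So each $p_i$ divides each $M_j$ exactly once.

A *state of level $j$* is a divisor $D$ of $M_j$. Its *assignment* makes $y_i$ true if and only if $p_i\nmid D$. When $j\geq1$, its *children* are the states $d$ of level $j-1$ with $\gcd(D,c_{j-1,d})>1$.

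Define polynomials for the literals by
$$\ell_j(y_i)=X^{M_j/p_i}-1,\qquad \ell_j(\neg y_i)=\sum_{r=0}^{p_i-1}X^{rM_j/p_i}.$$
For $j\geq1$ and a polynomial $f$ with $\|f\|\leq S$ and $[f]_{j-1}>0$, define
$$\Box_jf=X^{P\,[f]_{j-1}}-1 .$$

**Lemma 2.7.**

1. *For a literal $\lambda$, the polynomial $\ell_j(\lambda)$ holds at a state of level $j$ if and only if $\lambda$ is true under its assignment.*
2. *Every assignment belongs to some state of level $0$. For $j\geq1$, there is a state of level $j$ with any prescribed assignment and any prescribed set of children.*
3. *The polynomial $\Box_jf$ holds at a state $D$ of level $j$ if and only if $f$ holds at every child of $D$.*

*Proof.* (1) If $\zeta$ has order $D\mid M_j$, then $\zeta^{M_j/p_i}$ is a $p_i$-th root of unity. It equals $1$ exactly when $p_i\nmid D$.

(2) Multiply together the $p_i$ for the false variables and the $c_{j-1,d}$ for the prescribed children. This gives the required state because the $p_i$ and $c_{j-1,d}$ are pairwise coprime and all exceed $1$.

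(3) Write $D=D'\prod_dD_d$ with $D'\mid P$ and $D_d\mid c_{j-1,d}$. Then $\Box_jf$ holds at $D$ if and only if $D\mid P[f]_{j-1}$, that is, if and only if every $D_d$ divides $[f]_{j-1}$. The children are the $d$ with $D_d>1$. For these, Lemma 2.5(2) says that $D_d\mid[f]_{j-1}$ if and only if $f$ holds at $d$. ∎

**Algorithm 2.8: `Encode`.**

- *Input* a formula $\Psi$ as above.
- *Return* positive integers $m$ and $x$, with four terms each in a power circuit, such that $m\mid x$ if and only if $\Psi$ is false.
- *Halt* in polynomial time.

1. Let $f_0$ be the conjunction of the products $\ell_0(\lambda)\ell_0(\lambda')\ell_0(\lambda'')$ over the clauses $\lambda\vee\lambda'\vee\lambda''$ of $\varphi$. Let $g_0=1$.
2. For $j=1,\ldots,n$, let $f_j$ be the conjunction of $\Box_jf_{j-1}$ and the polynomials
$$\ell_j(\neg\lambda)\cdot\Box_j\ell_{j-1}(\lambda),$$
where $\lambda$ runs over the literals on $y_{j+1},\ldots,y_n$. Let
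$$g_j=\begin{cases}\Box_jg_{j-1}&\text{if }Q_j=\exists,\\[2pt] \Box_j\big(g_{j-1}\,\ell_{j-1}(y_j)\big)\cdot\Box_j\big(g_{j-1}\,\ell_{j-1}(\neg y_j)\big)&\text{if }Q_j=\forall.\end{cases}$$
3. Return $m$ and $x$ from (2.1), with $u=u_n$, $v=[f_n]_n$ and $w=[g_n]_n$.

*Correctness of `Encode`.* We check that the construction is defined, that its output is right, and that it is efficient.

*The construction is defined.* Every polynomial entering a conjunction has norm at most $p_n^3<Z$, and each conjunction has at most $k$ members. So Lemma 2.3 applies and $\|f_j\|\leq S$. The other polynomials to which $\Box_j$ is applied have norm at most $4p_n\leq S$, and $\|g_n\|\leq4$. By induction on the level, all these polynomials are positive on $(1,\infty)$. So their values $[\,\cdot\,]_j$ are positive integers.

*The output is right.* Call a state of level $j$ a *witness* if $f_j$ holds at it and $g_j$ does not. Let $\Psi_j=Q_jy_j\cdots Q_1y_1\,\varphi$. We claim that, for every assignment $\alpha$,
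$$\text{some witness of level $j$ has assignment $\alpha$}\iff\Psi_j\text{ is true under }\alpha. \tag{2.2}$$
For $j=0$ this follows from Lemmas 2.3 and 2.7.

Let $j\geq1$, and let $D$ be a state of level $j$ with assignment $\alpha$. The same lemmas give the following.

- The polynomial $f_j$ holds at $D$ if and only if, at every child, $f_{j-1}$ holds and the assignment agrees with $\alpha$ on $y_{j+1},\ldots,y_n$.
- If $Q_j=\exists$, then $g_j$ fails at $D$ if and only if $g_{j-1}$ fails at some child.
- If $Q_j=\forall$, then $g_j$ fails at $D$ if and only if $g_{j-1}$ fails both at some child where $y_j$ is false and at some child where $y_j$ is true.

Suppose $D$ is a witness. Then it has a child which is a witness and agrees with $\alpha$ on $y_{j+1},\ldots,y_n$. When $Q_j=\forall$, it has such a child for each value of $y_j$. By induction, $\Psi_j$ is true under $\alpha$.

Conversely, suppose $\Psi_j$ is true under $\alpha$. Induction supplies the one or two witnesses of level $j-1$ just described. By Lemma 2.7(2), some state has assignment $\alpha$ and exactly these children. That state is a witness. This proves (2.2).

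By the Transfer Lemma, $\gcd(u,v)$ is the product of those $c_{n,d}$ for which $f_n$ holds at $d$. This product divides $w$ if and only if $g_n$ holds at all such $d$, that is, if and only if there is no witness of level $n$. So (2.2) and Lemma 2.6 show that $m\mid x$ if and only if $\Psi$ is false.

*The construction is efficient.* In what follows, "few" means bounded by a polynomial in the length of $\Psi$ that does not depend on $j$.

At level $j$ we use few polynomials. Expand each as a sum of monomials $\pm2^iX^\eta$, without collecting terms. There are few monomials, because $\Box_jf$ has just two whatever $f$ may be. Moreover $i\leq\sigma$.

Call the terms of $u_j$ and of the values $[f]_j$ the *principal gates* of level $j$. They are $1$, $2^{e_jM_j}$ and the numbers $2^{i+2e_j\eta}$. There are few of them. At level $-1$, take the only principal gate to be $1$.

Each exponent $\eta$, and also $M_j$, is a sum of at most three numbers $rz$. Here $0\leq r\leq P$, and $z$ is $u_{j-1}$ or a value $[f]_{j-1}$. Expand $r$ in binary. This writes $\eta$ and $M_j$, and likewise $\sigma M_j$, as signed sums of few numbers $2^{i'}\gamma$, where $\gamma$ is a principal gate of level $j-1$ and $i'\leq\log_2(\sigma P)$.

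We therefore create three kinds of gate at level $j$.

- For each term $2^{i'}\gamma$ of $\sigma M_j$, create a gate whose list is that of $\gamma$ together with $i'$ ones.
- For each term $2^{i'}e_j\gamma$ of $e_jM_j$ or of $2e_j\eta$, create a gate whose list is that of $\gamma$, together with $i'$ ones and the terms of $\sigma M_j$.
- Create the principal gates. Their lists consist of few ones and few gates of the second kind.

The bound on the lists of the principal gates does not involve the lengths of any earlier lists. So it holds at every level, and the lists of the other two kinds of gate are then polynomially bounded too. Each level thus takes polynomial time to write down.

Step 3 is a bounded number of operations from Lemma 2.1. Multiplying out (2.1) gives four terms each for $m$ and $x$. ∎

*Proof of Theorem 1.* `Encode` reduces the complement of a $\mathsf{PSPACE}$-complete problem to divisibility, and $\mathsf{PSPACE}$ is closed under complements. ∎

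For the application to groups we stop at level $0$.

**Proposition 2.9.** *From a conjunction $\varphi$ of three-literal clauses, one can construct in polynomial time positive integers $m$ and $x$, in a circuit of depth at most $4$, such that $m\mid x$ if and only if $\varphi$ is unsatisfiable.*

*Proof.* Use (2.1) with $u=u_0$, $v=[f_0]_0$ and $w=1$. By (2.2) and the Transfer Lemma, $\gcd(u,v)=1$ if and only if $\varphi$ is unsatisfiable. Lemma 2.6 then gives the equivalence, and the time bound was proved above.

At level $0$ the exponents $\eta$ and the numbers $M_0$ and $\sigma M_0$ have polynomially many binary digits, so they need depth at most $1$. Then $e_0$ and its products with them need depth at most $2$. Hence $u$, $v$ and $uv$ need depth at most $3$, and $m$ and $x$ need depth at most $4$. ∎

## 3. Division with remainder

### 3.1. Computations as linear equations

Fix a language decidable in time $A_3(n^{O(1)})$. Take a deterministic one-tape Turing machine for it which starts at cell $1$, never moves to the left of that cell, and erases its tape before accepting.

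Record the state of the machine in the scanned cell. Configurations are then strings over a finite alphabet $\Lambda$ with blank symbol $0$. They evolve by a local rule $\delta:\Lambda^3\to\Lambda$ with $\delta(0,0,0)=0$. We arrange that on acceptance the last non-blank cell becomes blank, whereas a rejecting configuration persists forever.

Given an input of length $n$, let $\iota_i$ be the initial content of cell $i\in\mathbb Z$. Choose $h$, polynomial in $n$, so that $W=A_3(h)\geq4$ has two properties: only the cells $1,\ldots,W-2$ are ever non-blank, and the configuration is constant from time $W-1$ onwards. Put $N=W^2$.

Define a sequence by
$$s_i=\iota_i\quad(i<W),\qquad s_{i+W}=\delta(s_{i-1},s_i,s_{i+1})\quad(i\geq0). \tag{3.1}$$
Cells $0$ and $W-1$ are always blank. So, by induction on the index, $s_{jW+i}$ is the content of cell $i$ at time $j$, for $0\leq i<W$. If the input is accepted, then $s_i=0$ for all $i\geq N-1$. If it is rejected, then infinitely many $s_i$ are non-zero.

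A *tile* is a triple $\tau=(\tau^-,\tau^0,\tau^+)\in\Lambda^3$. Write $\mathbf 1(\cdot)$ for the truth value of a statement. For a sequence of tiles $\tau_0,\ldots,\tau_{N-1}$, consider the following equations, three for each non-blank $\alpha\in\Lambda$:
$$
\begin{aligned}
\sum_i2^i\,\mathbf 1(\tau_i^-=\alpha)&=2\sum_i2^i\,\mathbf 1(\tau_i^0=\alpha),\\
\sum_i2^i\,\mathbf 1(\tau_i^0=\alpha)&=2\sum_i2^i\,\mathbf 1(\tau_i^+=\alpha),\\
\sum_i2^i\,\mathbf 1(\tau_i^0=\alpha)&=I_\alpha+2^W\sum_i2^i\,\mathbf 1(\delta(\tau_i)=\alpha).
\end{aligned}\tag{3.2}
$$
Here $I_\alpha=\sum_i2^i\,\mathbf 1(\iota_i=\alpha)$. This is less than $2^W$ and has $O(n)$ binary digits.

**Lemma 3.1.** *The system (3.2) has exactly one solution if the input is accepted, and none otherwise.*

*Proof.* Given the tiles, put $z_i=\tau_i^0$ for $0\leq i<N$, and $z_i=0$ for all other $i$. Compare binary digits in (3.2).

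- The first equations say that $z_{N-1}=0$, and that $\tau_i^-=z_{i-1}$ for $0\leq i<N$.
- The second say that $z_0=0$, and that $\tau_i^+=z_{i+1}$ for $0\leq i<N$.
- The third say that $z_i=\iota_i$ for $0\leq i<W$, and that $z_{i+W}=\delta(\tau_i)$ for $0\leq i<N$.

So a solution gives a sequence $(z_i)$ satisfying (3.1). (For $i\geq N$ the recurrence reads $0=\delta(0,0,0)$.) Hence $z_i=s_i$ for all $i$. This determines the tiles and shows that the input is accepted.

Conversely, if the input is accepted, then the tiles $\tau_i=(s_{i-1},s_i,s_{i+1})$ satisfy all three conditions. ∎

Let $r=3(|\Lambda|-1)$. Moving the sums to the left puts (3.2) in the form
$$\sum_{i=0}^{N-1}2^i\,\mathbf v(\tau_i)=\mathbf v_*. \tag{3.3}$$
The vectors $\mathbf v(\tau),\mathbf v_*\in\mathbb Z^r$ have entries of modulus at most $2^W$, and the entries of $\mathbf v_*$ are non-negative.

### 3.2. The reduction in detail

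Fix an integer $\kappa\geq1$ with $2^\kappa\geq|\Lambda|^3$.

**Algorithm 3.2: `Quotient`.**

- *Input* a string for the fixed machine.
- *Return* positive integers $m\leq x$ in a power circuit, such that $\lfloor x/m\rfloor$ is odd if and only if the string is accepted.
- *Halt* in polynomial time.

1. Set $E=2^N$ and $\Theta=2^{N+W+1}$. For $\mathbf v=(v_0,\ldots,v_{r-1})$, write $\overline{\mathbf v}=\sum_jv_j\Theta^j$.
2. Set $\eta_\tau=\Theta^r+\overline{\mathbf v(\tau)}$ for each tile $\tau$, and set $K=(E-1)\Theta^r+\overline{\mathbf v_*}$.
3. Set $B=2^{\kappa E}$, $\ C=\sum_\tau B^{\eta_\tau}$ and $Y=B^{2E\Theta^r+1}$.
4. Return $x=Y^E$ and $m=(Y-C)B^K$.

*Correctness of `Quotient`.* The numbers $\overline{\mathbf v(\tau)}$ and $\overline{\mathbf v_*}$ have modulus less than $\Theta^r$. So $0<\eta_\tau<2\Theta^r$ and $0\leq K<E\Theta^r$.

For any sequence of tiles, let $\mathbf d$ be the left side of (3.3) minus the right side. Its entries have modulus at most $2^{N+W}<\Theta$. If $\mathbf d\neq0$, then its first non-zero entry is not divisible by $\Theta$, and so $\overline{\mathbf d}\neq0$. Since $\sum_i2^i=E-1$, it follows that (3.3) is equivalent to the single equation
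$$\sum_{i=0}^{N-1}2^i\eta_{\tau_i}=K. \tag{3.4}$$

Let $F(X)=\sum_\tau X^{\eta_\tau}$. Modulo $2$,
$$F(X)^{E-1}=\prod_{i=0}^{N-1}F(X)^{2^i}\equiv\prod_{i=0}^{N-1}F\big(X^{2^i}\big).$$
The coefficient of $X^K$ in the last product counts the solutions of (3.4). By Lemma 3.1, the coefficient of $X^K$ in $F^{E-1}$ is therefore odd if and only if the input is accepted.

The coefficients of $F^{E-1}$ are non-negative and at most $F(1)^{E-1}<B$. So they are the base-$B$ digits of $F(B)^{E-1}=C^{E-1}$.

Now $C\leq B^{2\Theta^r}$. Hence $C^E+C\leq2Y/B<Y$, and so $0<C^E<Y-C$. The identity
$$Y^E=(Y-C)\big(Y^{E-1}+Y^{E-2}C+\cdots+C^{E-1}\big)+C^E$$
then shows that
$$\big\lfloor Y^E/(Y-C)\big\rfloor\equiv C^{E-1}\pmod Y.$$
As $B^{K+1}$ divides $Y$, we obtain
$$\lfloor x/m\rfloor=\Big\lfloor\big\lfloor Y^E/(Y-C)\big\rfloor\big/B^K\Big\rfloor\equiv\big\lfloor C^{E-1}/B^K\big\rfloor\pmod B.$$
Thus $\lfloor x/m\rfloor$ is congruent modulo $B$ to the coefficient of $X^K$ in $F^{E-1}$. As $B$ is even, it has the required parity. Also $0<m<Y^2\leq x$.

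Finally, $W$ is the last of a chain of $h+1$ gates. The outputs are obtained from $W$ and the $I_\alpha$ by operations from Lemma 2.1, and the number of these operations depends only on the machine. So the algorithm halts in polynomial time. ∎

*Proof of Theorem 2.* `Quotient` establishes hardness. An integer with a representation of size $s$ has modulus at most $A_3(O(s))$, so expanding in binary and dividing solves the problem in time $A_3(O(s))$. By the time hierarchy theorem, some language decidable in time $A_3(n^{O(1)})$ is not decidable in elementary time. The last assertion follows. ∎

## 4. From compressed integers to conjugacy

### 4.1. Short words for large powers

In $G$ put $t=b^{-1}ab$. In $H$ put $a=a_0$ and $t=a_1$. In both groups, $a$ and $t$ generate a copy of the Baumslag–Solitar group
$$V=\langle\, a,t\mid t^{-1}at=a^2\,\rangle\cong\mathbb Z[1/2]\rtimes\mathbb Z.$$

**Lemma 4.1.** *Suppose an integer $z$ has a representation of size $s\geq1$ and depth $h$. In both $G$ and $H$, one can construct words for $a^z$ and $t^z$ of length at most $(7s)^{h+1}$, in time polynomial in this bound.*

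*Proof.* For $y\geq0$ we have
$$a^{2^y}=t^{-y}at^y\ \text{ and }\ t^y=b^{-1}a^yb\quad\text{in }G,\qquad\qquad a_i^{2^y}=a_{i+1}^{-y}a_ia_{i+1}^y\quad\text{in }H.$$
Use these identities recursively for gates, and concatenate words for sums. A gate of depth $0$ needs one letter. If gates of depth at most $j$ need at most $L$ letters, then those of depth $j+1$ need at most $2sL+5\leq7sL$. So $a^z$ and $t^z$ need at most $s(7s)^h+2$ letters. ∎

### 4.2. The Conjugacy Criterion

The group $G$ is an HNN-extension of $V$ with associated subgroups $\langle a\rangle$ and $\langle t\rangle$, so it acts on a Bass–Serre tree. The group $H$ acts on a CAT(0) square complex with a square as strict fundamental domain (see [12]). That square has trivial stabilizer, its edges have stabilizers $\langle a_i\rangle$, and its vertices have stabilizers $\langle a_i,a_{i+1}\rangle$.

We use three properties shared by these actions.

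- Geodesics are unique, and an element that preserves a cell fixes it pointwise.
- There is a vertex $o$ with stabilizer $V$, and $t$ fixes an edge at $o$.
- The stabilizer of every edge at $o$ is conjugate in $V$ to $\langle a\rangle$ or to $\langle t\rangle$.

**Proposition 4.2 (The Conjugacy Criterion).** *Let $m$ and $x$ be positive integers. In both $G$ and $H$, the elements $a^{2^x-1}t^m$ and $t^m$ are conjugate if and only if $m\mid x$.*

*Proof.* Write $g=a^{2^x-1}t^m$. Every element of $V$ has the form $a^rt^j$ with $r\in\mathbb Z[1/2]$ and $j\in\mathbb Z$, and
$$(a^rt^j)\,t^m\,(a^rt^j)^{-1}=a^{r(1-2^{-m})}t^m.$$
So $g$ is conjugate to $t^m$ in $V$ if and only if $2^x-1\in(2^m-1)\mathbb Z[1/2]$. As $2^m-1$ is odd, this says that $2^m-1$ divides $2^x-1$. That happens exactly when $m\mid x$.

It remains to show that if $g$ is conjugate to $t^m$ in the whole group, then it is so in $V$. In that case $g$ fixes some edge, and hence a point other than $o$. It also fixes $o$, and so it fixes the geodesic between these points. It therefore preserves an edge or a square at $o$, and so fixes an edge at $o$.

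Thus $g$ is conjugate in $V$ to a power of $a$ or of $t$. The exponent sum of $t$ is a conjugacy invariant in $V$, and for $g$ it is $m\neq0$. So that power is $t^m$. ∎

## 5. Conclusion

*Proof of Theorem 3.* Unsatisfiability of conjunctions of three-literal clauses is $\mathsf{coNP}$-complete. Given such a formula $\varphi$, construct $m$ and $x$ by Proposition 2.9. Then $m$ and $2^x-1$ are represented in a circuit of polynomial size and depth at most $5$.

Lemma 4.1 produces words for $a^{2^x-1}t^m$ and $t^m$ in polynomial time, in either group. By the Conjugacy Criterion, they represent conjugate elements if and only if $\varphi$ is unsatisfiable. ∎

*Proof of Theorem 4.* Take a language that is decidable in time $A_3(n^{O(1)})$ but not in elementary time. Given an input, run `Quotient` to get $m\leq x$. Use Lemma 2.1 to represent
$$z_1=2mx+1,\qquad z_2=2m,\qquad z=x+2mx(m-1).$$

The equation $z=iz_1+jz_2$ has a solution with $i,j\geq0$ if and only if some $i\geq0$ satisfies $i\equiv x\pmod{2m}$ and $iz_1\leq z$. Since $(m-1)z_1\leq z<mz_1$, the inequality says that $i\leq m-1$. So a solution exists if and only if the remainder of $x$ modulo $2m$ is less than $m$. This is the condition that $\lfloor x/m\rfloor$ be even.

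By Lemma 4.1, words $w_1,w_2,w$ for $a^{z_1},a^{z_2},a^z$ can be written in exponential time. As $a$ has infinite order, $w=w_1^{\,i}w_2^{\,j}$ for some $i,j\geq0$ if and only if the input is rejected. An elementary algorithm for this knapsack problem would therefore decide the language in elementary time, a contradiction. ∎

Theorem 2 concerns the size of a remainder, whereas the Conjugacy Criterion detects only whether a remainder is zero. This is why our non-elementary bound does not pass to conjugacy. It remains open whether exact divisibility in power circuits, and with it conjugacy in $G$, can be decided in elementary time.
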